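# A Tits alternative for Frattini-resistant pro-$p$ groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Snopce and Tanushevski classified the Frattini-resistant pro-$p$ groups that are $p$-adic analytic or solvable. We show, for every prime $p$, that their classification holds under the weakest possible hypothesis: the absence of non-abelian free pro-$p$ subgroups. This solves the Frattini-resistant case of their Problem 3 and proves the Tits alternative for 1-smooth pro-$p$ groups conjectured by Quadrelli.

## 1. Introduction

Subgroups are closed, and homomorphisms, cocycles and functions are continuous. A pro-$p$ group is *Frattini-injective* if $\Phi(H)=\Phi(K)$ implies $H=K$, and *Frattini-resistant* if $\Phi(H)\le\Phi(K)$ implies $H\le K$, for all finitely generated subgroups $H,K$. It is *strongly* Frattini-resistant if the latter holds for all subgroups.

Let $\mathcal M$ be the class consisting of the free abelian pro-$p$ groups and the groups $\langle x\rangle\ltimes A$, where $\langle x\rangle\cong\mathbb Z_p$, $A$ is free abelian, and $x$ acts as multiplication by $1+p^s$ with $s\ge1$ ($s\ge2$ if $p=2$).

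### Previous results

The main theorem of Snopce and Tanushevski [ST] is the first of the following statements.

* **(ST1)** A $p$-adic analytic pro-$p$ group is Frattini-injective if and only if it lies in $\mathcal M$ [ST, Theorem 1.2].
* **(ST2)** The same holds for solvable pro-$p$ groups [ST, Theorem 1.3].
* **(ST3)** A Frattini-injective group has a unique maximal abelian normal subgroup, and every subgroup of it is normal in the whole group [ST, Theorem 1.4].
* **(ST4)** The following are strongly Frattini-resistant [ST, §§5–7]: members of $\mathcal M$; free pro-$p$ groups; maximal pro-$p$ Galois groups $G_k(p)$, for $p$ odd and $k$ containing a primitive $p$th root of unity; and groups underlying a 1-smooth pair $(G,\theta)$, with $\operatorname{Im}\theta\le1+4\mathbb Z_2$ if $p=2$.

In particular, Frattini-injectivity and Frattini-resistance agree for analytic groups and for solvable groups.

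Problem 3 of [ST] asks whether every non-metabelian Frattini-injective, or Frattini-resistant, group has a non-abelian free pro-$p$ subgroup. Such an alternative was known for maximal pro-$p$ Galois groups of fields with suitable roots of unity (Ware [W]). More generally it was known under the cohomological Bloch–Kato hypothesis (Quadrelli [Q1] for odd $p$; see Quadrelli–Weigel [QW, §7.1] for $p=2$). Quadrelli conjectured it for 1-smooth groups [Q2, §1 and Question 4.7]. To my knowledge it was open even for groups all of whose subgroups have torsion-free abelianization.

### New results

**Theorem A.** *Let $p$ be any prime and $G$ a Frattini-resistant pro-$p$ group. Then either $G\in\mathcal M$, or $G$ contains a non-abelian free pro-$p$ subgroup.*

No finite generation is assumed. Free subgroups are in fact detected by one finite section.

**Theorem B.** *There is an integer $k=k(p)$ such that every Frattini-resistant pro-$p$ group with a section $\mathbb F_p[C_p]^k\rtimes C_p$ contains a non-abelian free pro-$p$ subgroup.*

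I do not settle Problem 3 for all Frattini-injective groups. For these we obtain the following statement, which contains (ST1) and (ST2) (take $N=1$) as well as Theorem A (take $N=G$).

**Corollary C.** *Let $G$ be Frattini-injective with no non-abelian free pro-$p$ subgroup. If $G$ has a Frattini-resistant normal subgroup $N$ with $G/N$ $p$-adic analytic or solvable, then $G\in\mathcal M$.*

**Corollary D.**

1. *If $(G,\theta)$ is 1-smooth, with $\operatorname{Im}\theta\le 1+4\mathbb Z_2$ if $p=2$, then $G$ lies in $\mathcal M$ or contains a non-abelian free pro-$p$ subgroup.*
2. *For odd $p$ and an arbitrary field $k$, the same holds for every subgroup of $G_k(p)$.*
3. *A Frattini-resistant pro-$p$ subgroup of $\mathrm{GL}_n$ over a local field of any characteristic lies in $\mathcal M$.*

Section 3 shows that certain relatively free Frattini-resistant groups must be free. Section 4 constructs such relatively free groups by a counting argument, and deduces that a large wreath-product quotient forces any prescribed finite section. Section 5 shows that large wreath-product quotients reproduce themselves in subgroups, so the process can be iterated.

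## 2. Resistant groups

Call a pro-$p$ group *resistant* if $x^p\notin\Phi(M)$ whenever $U$ is open, $M$ is maximal in $U$, and $x\in U\setminus M$.

This is equivalent to strong Frattini-resistance, that is, to the implication $x^p\in\Phi(H)\Rightarrow x\in H$ for all subgroups $H$ [ST, §4]. Indeed, if $x\notin H$, choose an open $L\ge H$ with $x\notin L$, and a maximal subgroup $M\ge L$ of $\langle L,x\rangle$. So subgroups of resistant groups are resistant, and finitely generated Frattini-resistant groups are resistant.

**Lemma 2.1.** *Let $U$ be resistant and let $\chi:U\to\mathbb F_p$ be a non-zero homomorphism with kernel $M$. There is a homomorphism $\psi:M\to\mathbb F_p$ with $\psi(x^p)=\chi(x)$ for all $x\in U$.*

*Proof.* The transfer $\operatorname{Ver}:U\to M/\Phi(M)$ sends each $x\notin M$ to $x^p\Phi(M)\neq1$. Its kernel thus lies in $M$, so $\chi=\psi\circ\operatorname{Ver}$ for some $\psi$. This gives the identity for $x\notin M$. For $x\in M$ both sides vanish. ∎

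We call $\psi$ a *witness* for $\chi$.

An epimorphism $\varphi:B'\to B$ of finite $p$-groups is a *resistant cover* if $x^p\notin\Phi(\varphi^{-1}M)$ whenever $M<U\le B$, $[U:M]=p$ and $\varphi(x)\in U\setminus M$. Its restriction to any subgroup mapping onto $B$ is again a resistant cover.

**Lemma 2.2.** *For each finite $p$-group $B$ there is a constant $c$ such that every epimorphism from a resistant group $V$ to $B$ factors as $V\twoheadrightarrow B'\to B$, where $B'\to B$ is a resistant cover and $|B'|\le c$.*

*Proof.* For each pair $M<U\le B$ of index $p$, choose a witness for the corresponding pair of preimages in $V$. Divide $V$ by the intersection of $\ker(V\to B)$ with the normal cores of the kernels of these witnesses. ∎

## 3. Relatively free resistant groups

Fix a non-trivial finite $p$-group $Q=\langle q_1,\dots,q_d\rangle$. For $n\ge d$, let $F_n$ be the free pro-$p$ group on $x_1,\dots,x_n$. A homomorphism $F_n\to F_l$ is *admissible* if it commutes with the retractions onto $F_d$ that kill the $x_i$ with $i>d$.

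**Proposition 3.1.** *Let $R_n\trianglelefteq F_n$, for $n\ge d$, satisfy:*

* **(V1)** *$\sigma(R_n)\le R_l$ for every admissible $\sigma:F_n\to F_l$;*
* **(V2)** *each $\Gamma_n=F_n/R_n$ is resistant;*
* **(V3)** *$R_{d+1}$ is killed by the map $F_{d+1}\to\mathbb F_p[Q]\rtimes Q$ that sends $x_i$ to $q_i$ for $i\le d$, and $x_{d+1}$ to the basis vector $1\in\mathbb F_p[Q]$.*

*Then $R_d=1$.*

The proof occupies this section.

### 3.1. Linearization

Given $n$, write $z=x_{n+1}$. Let $\rho:F_{n+1}\to F_n$ kill $z$, and let $\zeta:F_{n+1}\to\mathbb F_p$ be the exponent sum of $z$. Put $\Lambda_n=\mathbb Z_p[[F_n]]$. We use the standard Fox derivatives $\partial_i$, for which $g-1=\sum_i\partial_ig\,(x_i-1)$.

The map $\rho\partial_{n+1}$ identifies the abelianized normal closure of $z$ with $\Lambda_n$, sending $gzg^{-1}$ to $g$ for $g\in F_n$. Define
$$J_n=\rho\partial_{n+1}(R_{n+1}).$$
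Replacing $r\in R_{n+1}$ by $r\rho(r)^{-1}$ shows that $J_n$ is the image of $R_{n+1}\cap\ker\rho$. It has the following properties.

**(J1)** $J_n$ is a closed two-sided ideal, and $\sigma(J_n)\subseteq J_l$ for admissible $\sigma$. Indeed, conjugation by $g$ induces left multiplication, and $z\mapsto gzg^{-1}$ induces right multiplication. For the last claim, extend $\sigma$ by $x_{n+1}\mapsto x_{l+1}$.

**(J2)** If $r\in R_n$, then $\partial_ir\in J_n$ for all $i$, and hence $r-1\in J_n$. This follows from the substitution $x_i\mapsto zx_i$.

**(J3)** If $Y$ is the normal closure of $x_{n+1},\dots,x_{n+k}$ in $\Gamma_{n+k}$, then $\Gamma_{n+k}=Y\rtimes\Gamma_n$ and $Y^{\rm ab}\cong(\Lambda_n/J_n)^k$. This follows from (V1), applied to the maps that insert or delete these variables.

Extend functions on $F_n$ linearly and continuously to $\Lambda_n$. Let $D_n$ be the space of functions $F_n\to\mathbb F_p$ that vanish on $J_n$. Define $\tilde D_n$ in the same way with values in $\mathbb Z/p^2$. Both families are stable under left and right translation and under pullback by admissible maps. By (V3), constant functions lie in $D_n$.

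Functions with a tilde take values in $\mathbb Z/p^2$; otherwise functions take values in $\mathbb F_p$ unless specified. Using the embedding $p:\mathbb F_p\to\mathbb Z/p^2$, we have $f\in D_n$ if and only if $pf\in\tilde D_n$.

For functions $f$ on $F_n$ and $\beta$ on $\mathbb F_p$, with values in the same ring, put
$$(f\otimes\beta)(g)=f(\rho g)\,\beta(\zeta g)\qquad(g\in F_{n+1}).$$
Call $f$ *flexible* if $f\otimes\mathrm{id}\in D_{n+1}$. Flexible functions form a vector space, and pullbacks of flexible functions by admissible maps are flexible. They lie in $D_n$, because $f(g)=(f\otimes\mathrm{id})(gz)$.

A function is *$H$-invariant* if $f(hg)=f(g)$ for all $h\in H$. For a homomorphism $\theta:H\to1+p\mathbb Z/p^2$, we call $\tilde f$ *$(H,\theta)$-equivariant* if $\tilde f(hg)=\theta(h)\tilde f(g)$.

We shall show that $D_d$ contains all functions. By (J2), this gives $R_d=1$.

**Lemma 3.2.** *Let $\mathcal W$ be a finite-dimensional space of functions on $F_n$, stable under right translation. If every member of $\mathcal W\cap D_n$ is flexible, then $\mathcal W\subseteq D_n$.*

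*Proof.* Suppose not. The pro-$p$ group $F_n$ fixes a non-zero vector of $\mathcal W/(\mathcal W\cap D_n)$. So there is $f\in\mathcal W\setminus D_n$ for which all the functions $f_i(g)=f(gx_i)-f(g)$ are flexible.

Let $\delta$ be the derivation of $\mathbb F_p[[F_{n+1}]]$ with $\delta(g)=\zeta(g)g$. For $r\in R_{n+1}$ we have $\zeta(r)=0$, since $1\in D_n$. Applying $\rho\delta$ to $r-1=\sum_i\partial_ir\,(x_i-1)$ gives, modulo $p$,
$$\rho(\partial_{n+1}r)=-\sum_{i\le n}\rho\delta(\partial_ir)\,(x_i-1).$$
Hence, by (J2),
$$f(\rho\partial_{n+1}r)=-\sum_{i\le n}(f_i\otimes\mathrm{id})(\partial_ir)=0.$$
Thus $f\in D_n$, a contradiction. ∎

**Lemma 3.3.** *Constant functions are flexible.*

*Proof.* By pullback it suffices to treat $n=d$. Suppose that $\zeta(j)\ne0$ for some $j\in J_{d+1}$. Replacing $j$ by $j-\rho(j)$, we may assume that modulo $p$ it lies in the closed ideal $\mathfrak a$ of $\mathbb F_p[[F_{d+1}]]$ generated by $z-1$.

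Let $\mathfrak m$ be the augmentation ideal. Then $\mathfrak a/(\mathfrak{ma}+\mathfrak{am})$ is spanned by $z-1$, and $\zeta$ vanishes on $\mathfrak m^2$. By Nakayama's lemma, $j$ generates $\mathfrak a$. So $z-1\in J_{d+1}+p\Lambda_{d+1}$.

Let $Z$ and $Y$ be the normal closures of $z$ and $x_{d+2}$ in $\Gamma_{d+2}$. By (J3), $C=[Y,Z]$ lies in $\Phi(Y)$. The retraction killing $z$ gives $Y=C\rtimes Y_1$, where $Y_1$ is the normal closure of $x_{d+2}$ in $\langle x_1,\dots,x_d,x_{d+2}\rangle$. Therefore
$$C=C\cap\Phi(Y)=C^p[C,Y],$$
and so $C=1$. Substituting $x_{d+2}\mapsto z$, we see that the normal closure $A$ of $z$ in $\Gamma_{d+1}$ is abelian.

We finish with an argument from [ST, §5]. For $i\le d$, put $L=A^p\langle x_i\rangle$. Then $[x_i,z]^p=[x_i,z^p]\in\Phi(L)$, so resistance gives $[x_i,z]\in L\cap A=A^p$. By (V3), every $q_i$ fixes $1\in\mathbb F_p[Q]$. This contradicts $Q\ne1$. ∎

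### 3.2. Lifting modulo $p^2$

The next lemma is a linear analogue of the Kummer-type lifting property that defines 1-smoothness. Here the character $\theta$ may depend on the subgroup.

**Lemma 3.4.** *For each open $H\le F_n$ there is a homomorphism $\theta:H\to1+p\mathbb Z/p^2$, trivial if $p=2$, such that every $H$-invariant $f\in D_n$ has an $(H,\theta)$-equivariant lift in $\tilde D_n$.*

*Proof.* Let $f_1,\dots,f_k$ be a basis of the $H$-invariant members of $D_n$. Write $y_j=x_{n+j}$, and let $Y$ be as in (J3). Define $\chi:Y\to\mathbb F_p$ by $\chi(gy_jg^{-1})=f_j(g)$, and put $Y_0=\ker\chi$.

Let $\bar H$ be the image of $H$ in $\Gamma_n$. Extend $\chi$ to $Y\rtimes\bar H$ by making it zero on $\bar H$, and choose a witness $\psi:Y_0\bar H\to\mathbb F_p$.

For $t\in\mu_{p-1}\le\mathbb Z_p^\times$, the substitution $y_j\mapsto y_j^t$ induces an automorphism $\alpha_t$ of $\Gamma_{n+k}$. It fixes $\Gamma_n$ and acts on $Y^{\rm ab}$ as multiplication by $t$. Each $t^{-1}\psi\alpha_t$ is again a witness, and so is their average. Thus we may assume $\psi\alpha_t=t\psi$ for all $t$.

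We claim that $\psi$ kills $[Y,Y]$. Work in $Y/\Phi(Y_0)$, with lower central series $(\gamma_i)$. Put $A=Y_0/\Phi(Y_0)$, fix $w\in Y\setminus Y_0$, and let $\omega$ be its action on $A$. Then $\gamma_i=(\omega-1)^{i-1}A$ for $i\ge2$. For $a\in A$,
$$(aw)^p=\big((\omega-1)^{p-1}a\big)\,w^p.$$
Since $\psi((aw)^p)=\chi(w)=\psi(w^p)$, the witness kills $\gamma_p$. For $2\le i\le p-1$, the map $\alpha_t$ acts on $\gamma_i/\gamma_{i+1}$ by $t^i$, and $t^i\not\equiv t \pmod p$ for some $t$. Descending induction on $i$ proves the claim.

As $\psi(w^p)\neq0$, the group $Y/\ker(\psi|_{Y_0})$ is cyclic of order $p^2$. So it defines a lift $\tilde\chi:Y\to\mathbb Z/p^2$ of $\chi$. The group $\bar H$ normalizes $\ker\tilde\chi$ and acts on the quotient by a character $\theta\equiv1\pmod p$. The functions $\tilde f_j(g)=\tilde\chi(gy_jg^{-1})$ are the required lifts.

Finally, let $p=2$ and $h\in\bar H$. Then
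$$1=\chi(wh)=\psi((wh)^2)=\psi(w\cdot hwh^{-1}).$$
Hence $(1+\theta(h))\tilde\chi(w)\ne0$ in $\mathbb Z/4$, which forces $\theta(h)=1$. ∎

Now let $U<H$ be open subgroups of $F_n$ with $[H:U]=p$, and fix $x\in H\setminus U$. Put
$$(Sf)(g)=f(xg),\qquad N=1+S+\dots+S^{p-1}.$$
The $U$-invariant functions form a free module over $\mathbb F_p[S]/(S^p-1)$, whose fixed points are the $H$-invariant functions. For $U$-invariant $f$, define a function on $F_{n+1}$ by
$$f^\sharp(g)=f\big(x^{\zeta(g)}\rho(g)\big).$$
Note that
$$(S-1)^2f=0\quad\Longrightarrow\quad f^\sharp=f\otimes1+(S-1)f\otimes\mathrm{id}.\tag{1}$$

Let $\tau:\mathbb F_p\to\mathbb Z/p^2$ be the Teichmüller lift, and put
$$\mathcal L_n=\{\tilde f:\ \tilde f\otimes\tau\in\tilde D_{n+1}\}.$$
This module is stable under translation. A function $f$ is flexible exactly when $pf\in\mathcal L_n$.

**Lemma 3.5.** *At least one of the following holds.*

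**(a)** *Every $U$-invariant function is flexible.*

**(b)** *There is a homomorphism $\theta:H\to1+p\mathbb Z/p^2$ with the following property. Put $T=\theta(x)^{-1}S$ and $N_T=1+T+\dots+T^{p-1}$. Every $U$-invariant $f$ with $f^\sharp\in D_{n+1}$ has a $(U,\theta)$-equivariant lift $\tilde f\in\tilde D_n$ such that*
$$T^p\tilde f=\tilde f\qquad\text{and}\qquad (N_T-p)\tilde f\in\mathcal L_n.$$

*If $p=2$, then* (b) *holds with $\theta=1$.*

*Proof.* Let $\xi:H\to\mathbb F_p$ have kernel $U$ and $\xi(x)=1$. Let $Z$ be the kernel of $(\rho,\zeta):F_{n+1}\to F_n\times\mathbb F_p$, and let $H^\sharp$ be the preimage of $\{(h,-\xi(h)):h\in H\}$. Each $f^\sharp$ is $H^\sharp$-invariant and restricts to $f$ on $F_n$. Let $\theta^\sharp$ be the character of $H^\sharp$ given by Lemma 3.4.

*Case 1: $\theta^\sharp(Z)\ne1$.* Take the last term of the series $Z,\ [Z,F_{n+1}],\ [Z,F_{n+1},F_{n+1}],\dots$ on which $\theta^\sharp$ is non-trivial. It contains an element $c$ with $\theta^\sharp(gcg^{-1})=1+p$ for all $g\in F_{n+1}$.

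Let $\sigma_c,\sigma_1:F_{n+2}\to F_{n+1}$ be the retractions sending $x_{n+2}$ to $c$ and to $1$. Both are admissible. Let $\varphi\in D_{n+1}$ be $H^\sharp$-invariant, with equivariant lift $\tilde\varphi\in\tilde D_{n+1}$. Equivariance gives
$$\tilde\varphi\circ\sigma_c-\tilde\varphi\circ\sigma_1=p(\varphi\otimes\mathrm{id}),$$
so $\varphi$ is flexible. By Lemma 3.2, all $H^\sharp$-invariant functions lie in $D_{n+1}$, and so all are flexible. Restricting to $F_n$ gives (a).

*Case 2: $\theta^\sharp(Z)=1$.* This always holds for $p=2$. Now $\theta^\sharp$ induces a character $\theta$ of $H\cong H^\sharp/Z$. An equivariant lift $\tilde\varphi\in\tilde D_{n+1}$ of $f^\sharp$ factors through $F_n\times\mathbb F_p$. Put $\tilde f=\tilde\varphi(\cdot,0)\in\tilde D_n$. It is $(U,\theta)$-equivariant, $T^p\tilde f=\tilde f$, and
$$\tilde\varphi(g,j)=(T^j\tilde f)(g).$$
Since $T-1$ divides $N_T-p$, it suffices to show that $(T-1)\tilde f\in\mathcal L_n$.

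For $p=2$ this follows from $(T-1)\tilde f\otimes\tau=\tilde\varphi-\tilde f\circ\rho$.

For odd $p$, the substitutions $z\mapsto z^a$ show that $\tilde D_{n+1}$ contains the function
$$(g,j)\longmapsto\sum_{a=1}^{p-1}\tau(a)^{-1}\tilde\varphi(g,aj)=\tau(j)\sum_{a=1}^{p-1}\tau(a)^{-1}(T^a\tilde f)(g).$$
Here we used $\sum_a\tau(a)^{-1}=0$. For the same reason, $\sum_a\tau(a)^{-1}T^a=(T-1)P(T)$ for a polynomial $P$, and $P(1)\equiv-1\pmod p$. So $P(T)$ is a unit in the local ring $(\mathbb Z/p^2)[T]/(T^p-1)$. It follows that $(T-1)\tilde f\in\mathcal L_n$. ∎

We record a consequence, for $U$-invariant $f$:
$$f^\sharp\in D_{n+1}\text{ and }Nf=0\quad\Longrightarrow\quad f-e\text{ is flexible for some }H\text{-invariant }e.\tag{2}$$
In case (a), take $e=0$. In case (b), $N_T\tilde f$ reduces to $Nf=0$, so it equals $pe$ for some $e$. This $e$ is $H$-invariant, and $p(e-f)\in\mathcal L_n$.

### 3.3. Proof of Proposition 3.1 for $p=2$

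We show by induction on the index that, for every open $H\le F_n$, all $H$-invariant functions are flexible. For $H=F_n$ this is Lemma 3.3. Assume it for $H$, and let $U<H$ have index $2$.

Let $f\in D_n$ be $U$-invariant. Then $f_0=Nf=(S-1)f$ is $H$-invariant, hence flexible. By (1), $f^\sharp\in D_{n+1}$. Lemma 3.5 gives a $U$-invariant lift $\tilde f$ with $N\tilde f-2\tilde f\in\mathcal L_n$.

By Lemma 3.4, $f_0\otimes\mathrm{id}$ has a lift $\tilde\varphi\in\tilde D_{n+1}$ invariant under $\rho^{-1}(H)\cap\ker\zeta$. Regard it as a function on $F_n\times\mathbb F_2$. Then $\tilde f_0=\tilde\varphi(\cdot,1)-\tilde\varphi(\cdot,0)$ is an $H$-invariant lift of $f_0$. It lies in $\mathcal L_n$, because $\tilde f_0\otimes\tau=\tilde\varphi-\tilde\varphi\circ\rho$.

Now $N\tilde f-\tilde f_0=2e$, where $e$ is $H$-invariant and so flexible. Thus $N\tilde f\in\mathcal L_n$, and hence $2\tilde f\in\mathcal L_n$. So $f$ is flexible. By Lemma 3.2, all $U$-invariant functions lie in $D_n$ and are flexible. This completes the induction.

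Every function is invariant under some open subgroup, so $D_d$ contains all functions. ∎

### 3.4. Proof of Proposition 3.1 for odd $p$

Let $\zeta_i$ denote the exponent sum of $x_i$ modulo $p$. For open $H\le F_n$, let $H[k]\le F_{n+k}$ consist of the elements that retract into $H$ and are killed by $\zeta_{n+1},\dots,\zeta_{n+k}$. Call $H$ *good* if, for every $k\ge0$, all $H[k]$-invariant functions lie in $D_{n+k}$. If $H$ is good, then $H$-invariant functions are flexible, and each $H[k]$ is good.

It suffices to prove that every open subgroup is good.

**Step 1: $F_n$ is good.** We first show by induction that $f=\zeta_{d+1}\cdots\zeta_{d+k}$ lies in $D_{d+k}$. For $k=1$ this is Lemma 3.3.

Assume it for $k$. In $F_{d+k}$ take
$$H=\bigcap_{1\le i<k}\ker\zeta_{d+i},\qquad U=H\cap\ker\zeta_{d+k},\qquad x=x_{d+k}.$$
Then $f^\sharp$ is the pullback of $f$ under $z\mapsto x$, so it lies in $D_{d+k+1}$. Also $Nf=0$, as $p$ is odd. By (2), $f-e$ is flexible for some $H$-invariant $e$. Pullback under $x\mapsto1$ kills $f$ and fixes $e$. So $e$ is flexible, and hence so is $f$. This is the assertion for $k+1$.

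Any monomial $\zeta_{j_1}\cdots\zeta_{j_m}$ with all $j_l>d$ is the pullback of $\zeta_{d+1}\cdots\zeta_{d+m}$ under the admissible map that fixes $F_d$ and sends $x_j$, for $j>d$, to $\prod_{l:\,j_l=j}x_{d+l}$. The $F_n[k]$-invariant functions are polynomials in $\zeta_{n+1},\dots,\zeta_{n+k}$. So $F_n$ is good.

For the remaining steps, let $H\le F_n$ be good and let $U<H$ have index $p$. We show that all $U$-invariant functions lie in $D_n$. Applied to the pairs $U[k]<H[k]$, this shows that $U$ is good, and induction on the index finishes the proof.

**Step 2: the space $\mathcal W_U$ of $U$-invariant functions $f$ with $(S-1)^2f=0$ lies in $D_n$.** Let $f\in\mathcal W_U\cap D_n$. The function $(S-1)f$ is $H$-invariant, hence flexible, so $f^\sharp\in D_{n+1}$ by (1). Also $Nf=(S-1)^{p-1}f=0$. By (2) and the goodness of $H$, $f$ is flexible.

Lemma 3.2 now gives $\mathcal W_U\subseteq D_n$. It also follows that $f^\sharp\in D_{n+1}$ for all $f\in\mathcal W_U$. This step applies to every maximal subgroup of $H$.

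**Step 3: for every $\theta:H\to1+p\mathbb Z/p^2$, every $(H,\theta)$-equivariant function $\tilde f_0$ lies in $\tilde D_n$.** Its reduction $f_0$ lies in $D_n$. By Lemma 3.4, $f_0$ has an $(H,\theta_1)$-equivariant lift $\tilde f_1\in\tilde D_n$ for some $\theta_1$. Write $\tilde f_0-\tilde f_1=pe$ and $\theta-\theta_1=p\lambda$, with $\lambda\in\operatorname{Hom}(H,\mathbb F_p)$. Then
$$e(hg)=e(g)+\lambda(h)f_0(g)\qquad(h\in H).$$
So $e$ is $H$-invariant if $\lambda=0$, and lies in $\mathcal W_{\ker\lambda}$ otherwise. In both cases $e\in D_n$, and hence $\tilde f_0\in\tilde D_n$.

**Step 4: all $U$-invariant functions lie in $D_n$.** We may assume that case (b) of Lemma 3.5 holds. Let $f_0$ be any $H$-invariant function. Choose $f\in\mathcal W_U$ with $(S-1)f=f_0$, and let $\tilde f$ be its lift from (b). Let $\tilde f_0$ be any $(H,\theta)$-equivariant lift of $f_0$. By Step 3,
$$(T-1)\tilde f-\tilde f_0=pe$$
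for a $U$-invariant $e\in D_n$. Applying $N_T$ and using $T\tilde f_0=\tilde f_0$ gives $-f_0=Ne$.

So $N$ maps the $U$-invariant members of $D_n$ onto the space of all $H$-invariant functions. On a free $\mathbb F_p[C_p]$-module, $N$ induces an isomorphism from the coinvariants to the invariants. By Nakayama's lemma, $D_n$ contains all $U$-invariant functions. ∎

## 4. Realizing prescribed finite sections

A *group over $Q$* is a pro-$p$ group $V$ with an epimorphism $\pi:V\to Q$. A map is *over $Q$* if it commutes with these epimorphisms. Let $\varepsilon:\mathbb F_p[Q]\to\mathbb F_p$ be the augmentation, and define
$$\operatorname{rk}_Q V=\dim\{\varepsilon\eta|_{\ker\pi}:\ \eta\in Z^1(V,\mathbb F_p[Q])\}.$$

A $k$-tuple of cocycles is the same as a homomorphism $V\to\mathbb F_p[Q]^k\rtimes Q$ over $Q$. The image of $\ker\pi$ is a submodule of $\mathbb F_p[Q]^k$. So, by Nakayama's lemma, $\operatorname{rk}_QV\ge k$ if and only if $V$ maps onto $\mathbb F_p[Q]^k\rtimes Q$ over $Q$.

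**Proposition 4.1.** *Let $E\to Q$ be an epimorphism of finite $p$-groups with $Q\neq1$. There is an integer $\kappa(E\to Q)$ such that every resistant group $V$ over $Q$ with $\operatorname{rk}_QV\ge\kappa(E\to Q)$ has a subgroup mapping onto $E$ over $Q$.*

Let $\mathcal G$ be the class of resistant groups over $Q$ that have no such subgroup. It is closed under taking subgroups that map onto $Q$. Suppose, for a contradiction, that $\operatorname{rk}_Q$ is unbounded on $\mathcal G$. Fix an epimorphism $F_d\to E$, and let $q_i\in Q$ be the image of $x_i$.

A *triple* $\mathbf T=(B,K,b)$ consists of:

* a finite $p$-group $B$ over $Q$;
* a normal subgroup $K$ of $B$ with trivial image in $Q$;
* a tuple $b=(b_1,\dots,b_d)$ lifting $(q_1,\dots,q_d)$, with $B=K\langle b\rangle$.

Its $k$th power is the triple $\mathbf T^{(k)}=(B^{(k)},K^k,\operatorname{diag}b)$, where
$$B^{(k)}=\{(g_1,\dots,g_k)\in B^k:\ g_1K=\dots=g_kK\}.$$
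Call $\mathbf T$ *abundant* if, for every $k$, some member of $\mathcal G$ maps onto $B^{(k)}$ over $Q$. Powers of abundant triples are abundant. By our assumption,
$$\mathbf T_0=(\mathbb F_p[Q]\rtimes Q,\ \mathbb F_p[Q],\ (q_i))$$
is abundant.

**Lemma 4.2.** *If $(B,K,b)$ is abundant, there are an abundant triple $(B',K',b')$ and a resistant cover $B'\to B$ that maps $K'$ onto $K$ and $b'$ to $b$.*

*Proof.* Fix $m\ge1$, and take $k$ very large compared with $m$. Let $V\in\mathcal G$ map onto $B^{(k)}$ over $Q$, with coordinates $f_j:V\to B$. Choose $a\in V^d$ lifting $\operatorname{diag}b$.

By Lemma 2.2, factor $f_j$ through an epimorphism $g_j:V\to B_j$, where $B_j\to B$ is a resistant cover and $|B_j|\le c$. There are finitely many isomorphism types of the data $(B_j\to B,\ g_j(a))$. After discarding coordinates, keeping $k$ large, we may assume that they all equal one pair $(\hat B\to B,\ b')$.

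Let $L\trianglelefteq V$ be the preimage of $K^k$. For a set $P$ of $m-1$ indices, put
$$L_P=L\cap\bigcap_{j\in P}\ker g_j.$$
Call $i$ *exceptional for $P$* if $f_i(L_P)\ne K$. If there are $e$ exceptional indices, then the image of $L_P$ has index at least $p^e$ in $K^k$. Since $[L:L_P]\le c^{m-1}$, we get $e\le t:=(m-1)\log_pc$.

For large $k$ we have $t\binom{k}{m-1}<\binom km$. So there is a set $I$ of $m$ indices such that no $i\in I$ is exceptional for $I\setminus\{i\}$.

For $i\in I$, the subgroup $g_i(L_{I\setminus\{i\}})$ is normal in $\hat B$ and maps onto $K$. On some $I'\subseteq I$ with $|I'|\ge m/2^c$, these subgroups all equal the same $K'$. Put $B'=K'\langle b'\rangle$, which is a resistant cover of $B$.

Under $(g_j)_{j\in I'}$, the group $L_{I\setminus\{i\}}$ maps onto $K'$ in coordinate $i$ and trivially in the other coordinates. So the subgroup
$$\langle a,\ L_{I\setminus\{i\}}\ (i\in I')\rangle\in\mathcal G$$
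maps onto $B'^{(|I'|)}$ over $Q$.

There are only finitely many possibilities for $(B',K',b')$ with its map to $B$. One of them occurs for arbitrarily large $m$, and it is abundant. ∎

*Proof of Proposition 4.1.* Define abundant triples $\mathbf T_m=(B_m,K_m,b)$ recursively, starting from $\mathbf T_0$. Put $k_m=|K_m|^m$, and obtain $\mathbf T_{m+1}$ by applying Lemma 4.2 to $\mathbf T_m^{(k_m)}$.

An *evaluation* of $F_n$ in a triple $(B,K,b)$ is a homomorphism $F_n\to B$ that sends $x_i$ into $b_iK$ for $i\le d$, and into $K$ for $i>d$. Let $R_{n,m}$ be the intersection of the kernels of the $|K_m|^n$ evaluations in $\mathbf T_m$. Evaluations in $\mathbf T_m$ lift to $\mathbf T_{m+1}$, so $R_{n,m}$ decreases with $m$. Put $R_n=\bigcap_mR_{n,m}$.

The composite of an admissible map with an evaluation is an evaluation, which gives (V1). The triple $\mathbf T_0$ gives (V3).

To check (V2), let $R_n\le M<U\le F_n$ with $M$ open and $[U:M]=p$. By compactness, $R_{n,m}\le M$ for some $m\ge n$. Listing all evaluations in $\mathbf T_m$, with repetitions, gives one evaluation
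$$\alpha_{n,m}:F_n\to B_m^{(k_m)}$$
with kernel $R_{n,m}$. It lifts to an evaluation in $\mathbf T_{m+1}$, and this lift kills $R_n$. As $B_{m+1}\to B_m^{(k_m)}$ is a resistant cover, $x^p\notin\Phi(M)R_n$ for every $x\in U\setminus M$. This is (V2).

Proposition 3.1 now gives $R_d=1$. Hence $R_{d,m}\le\ker(F_d\to E)$ for some $m\ge d$. So the subgroup $\alpha_{d,m}(F_d)$ of $B_m^{(k_m)}$ maps onto $E$ over $Q$. Some member of $\mathcal G$ maps onto $B_m^{(k_m)}$ over $Q$. The preimage of $\alpha_{d,m}(F_d)$ in that group contradicts the definition of $\mathcal G$. ∎

## 5. Raising the rank

Proposition 4.1 needs a large rank, and a single finite rank would allow only finitely many applications. We now show that a sufficiently large rank can always be increased. In this section $Q\neq1$, and all cocycles take values in $\mathbb F_p[Q]$.

Let $V$ be a finitely generated resistant group over $Q$. Let $A\le V$ be generated by $s$ elements, with $\pi(A)=Q$. For open $X$ with $A\le X\le V$, put
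$$\nu(X)=\dim\{\varepsilon\eta:\ \eta\in Z^1(X),\ \eta|_A=0\},\qquad \mu(X)=\dim\{\eta|_A:\ \eta\in Z^1(X)\}.$$
A cocycle is determined by its values on generators. Together with linear algebra, this gives
$$\mu(X)\le s|Q|,\qquad \nu(V)+\mu(V)\ge\operatorname{rk}_QV.\tag{3}$$

**Lemma 5.1.** *For every open $W$ with $A\le W\le V$ there is an open $X$ with $A\le X\le W$ and $\nu(X)+\mu(X)\ge\nu(V)+\mu(V)$.*

*Proof.* It suffices to treat maximal $W$. In general, choose a maximal $M\ge W$, find $X\le M$, and apply induction on the index to $X\cap W\le X$. This is possible because $[X:X\cap W]\le[M:W]$.

So let $W=\ker\chi$ with $\chi:V\to\mathbb F_p$ non-zero. Passing to a smaller subgroup never decreases $\mu$. If $\chi$ is not of the form $\varepsilon\eta$ with $\eta|_A=0$, then restriction gives $\nu(W)\ge\nu(V)$, and we take $X=W$.

Suppose instead that $\chi=\varepsilon\eta$ with $\eta|_A=0$. Put
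$$X=\{v\in V:\eta(v)=0\},\qquad U=\ker\pi.$$
Then $A\le X\le W$. Since $V=UA$, there is $y\in U$ with $\chi(y)\ne0$. So $\eta$ defines an epimorphism $V\to\mathbb F_p[Q]\rtimes Q$, and $X$ is the preimage of $Q$.

It follows that the only homomorphisms $V\to\mathbb F_p$ vanishing on $X$ are the multiples of $\chi$. Restriction from $V$ therefore contributes $\nu(V)-1$ dimensions to $\nu(X)$. All these restricted characters vanish at $y^p\in U\cap X$. We construct a cocycle on $X$ whose augmentation does not vanish there.

Let $\eta_1:U\to\mathbb F_p$ be the coefficient of $1\in Q$ in $\eta|_U$, and let $\psi$ be a witness for $\eta_1$. It is defined on $U\cap X$. Choose $t_q\in X$ above each $q\in Q$, and set
$$\eta'(v)=\sum_{q\in Q}\psi\big(t_q^{-1}\,v\,t_{\pi(v)^{-1}q}\big)\,q\qquad(v\in X).$$
This is a cocycle on $X$, the one given by Shapiro's lemma. Moreover,
$$\varepsilon\eta'(y^p)=\sum_q\psi\big((t_q^{-1}yt_q)^p\big)=\sum_q\eta_1(t_q^{-1}yt_q)=\varepsilon\eta(y)\ne0.$$

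If $\eta'|_A$ is not the restriction of a cocycle on $V$, then $\mu(X)\ge\mu(V)+1$ and we are done. Otherwise, subtract a cocycle on $V$ to make $\eta'|_A=0$. This does not change $\varepsilon\eta'(y^p)$. Hence $\nu(X)\ge\nu(V)$. ∎

**Proposition 5.2.** *There is an integer $k_0(Q)$ with the following property. If $V$ is a finitely generated resistant group over $Q$ and $\operatorname{rk}_QV\ge k_0(Q)$, then $V$ has an open subgroup $V'$ mapping onto $Q$ with $\operatorname{rk}_QV'>\operatorname{rk}_QV$.*

*Proof.* Let $s=d(Q)+2$, where $d(Q)$ is the minimal number of generators of $Q$. Let $C$ be a cyclic $p$-group with $|C|>s|Q|+1$. The group
$$E=\mathbb F_p[Q\times C]\rtimes(Q\times C)$$
is generated by $s$ elements. Put $k_0(Q)=\kappa(E\to Q)$.

By Proposition 4.1, $V$ has an $s$-generated subgroup $A$ with an epimorphism $\alpha:A\to E$ over $Q$. Choose an open normal subgroup $V_0$ of $V$ with $V_0\le\ker\pi$ and $V_0\cap A\le\ker\alpha$. Then $\alpha$ extends over $Q$ to $W=AV_0$. By Lemma 5.1 and (3), there is an open $X$ with $A\le X\le W$ and
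$$\nu(X)\ge\operatorname{rk}_QV-s|Q|.$$

Let $V'$ be the kernel of $X\to E\to C$. Put $A'=A\cap V'$ and $U'=V'\cap\ker\pi$. Under $\alpha$, both $A'$ and $V'$ map onto
$$\mathbb F_p[Q\times C]\rtimes Q\cong\mathbb F_p[Q]^{|C|}\rtimes Q.$$
This gives $|C|$ cocycles on $V'$ whose augmentations are independent on $A'\cap U'$.

Next, $X/V'$ is cyclic, so the characters counted by $\nu(X)$ restrict to a space of dimension at least $\nu(X)-1$ on $V'$. They vanish on $A'$. Since $V'=A'U'$, this space restricts injectively to $U'$.

The two families are jointly independent on $U'$. Therefore
$$\operatorname{rk}_QV'\ge|C|+\nu(X)-1\ge\operatorname{rk}_QV+|C|-s|Q|-1>\operatorname{rk}_QV.\qquad∎$$

## 6. Proofs of the main results

**Proof of Theorem B.** Take $k=k_0(C_p)$. Write the free pro-$p$ group $F$ of rank two as the inverse limit of a tower of finite quotients
$$C_p=Q_1\leftarrow Q_2\leftarrow\cdots.$$
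By hypothesis, the given group has a finitely generated, hence resistant, subgroup $V_1$ over $Q_1$ with $\operatorname{rk}_{Q_1}V_1\ge k_0(Q_1)$.

Suppose that $V_j$ is a finitely generated resistant group over $Q_j$ with $\operatorname{rk}_{Q_j}V_j\ge k_0(Q_j)$. Put
$$E_j=\mathbb F_p[Q_{j+1}]^{k_0(Q_{j+1})}\rtimes Q_{j+1}.$$
Repeated use of Proposition 5.2 gives a subgroup of $V_j$ over $Q_j$ of rank at least $\kappa(E_j\to Q_j)$. By Proposition 4.1, some finitely generated $V_{j+1}\le V_j$ maps onto $E_j$ over $Q_j$. Thus $V_{j+1}$ is a group over $Q_{j+1}$, compatibly with $V_j\to Q_j$, and $\operatorname{rk}_{Q_{j+1}}V_{j+1}\ge k_0(Q_{j+1})$.

By compactness, $\bigcap_jV_j$ maps onto every $Q_j$, and hence onto $F$. This epimorphism splits because $F$ is free. ∎

**Proof of Theorem A.** We use Shalev's theorem [S]: a finitely generated pro-$p$ group is $p$-adic analytic if and only if it does not have sections $C_p\wr C_{p^n}$ with $n$ arbitrarily large.

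Suppose that $G$ has no non-abelian free pro-$p$ subgroup. The group $C_p\wr C_{p^n}$ contains $\mathbb F_p[C_p]^{p^{n-1}}\rtimes C_p$. So, by Theorem B, it is not a section of $G$ when $n$ is large. By Shalev's theorem, every finitely generated subgroup of $G$ is analytic, and by (ST1) it is metabelian. Hence $G$ is metabelian, and $G\in\mathcal M$ by (ST2). ∎

**Proof of Corollary C.** By Theorem A, $N\in\mathcal M$. If $G/N$ is solvable, apply (ST2).

Suppose that $G/N$ is analytic. Let $A$ be the unique maximal abelian normal subgroup of $N$. Then $A\trianglelefteq G$ and $N/A$ is procyclic, so $G/A$ is analytic. By (ST3), every subgroup of $A$ is normal in $G$.

Let $H\le G$ be finitely generated. The analytic group $H/(H\cap A)$ is finitely presented, so $H\cap A$ is the normal closure of finitely many elements. These already generate a normal subgroup, so $H\cap A$ is a finitely generated abelian group. Thus $H$ is analytic. As before, (ST1) and (ST2) give $G\in\mathcal M$. ∎

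**Proof of Corollary D.** Part 1 follows from (ST4) and Theorem A. Part 3 follows from Theorem A and the theorem of Barnea and Larsen [BL] that a non-abelian free pro-$p$ group does not embed in $\mathrm{GL}_n$ over a local field.

For part 2, it suffices to show that $G_k(p)$ is resistant. In characteristic $p$ it is free, so assume $\operatorname{char}k\neq p$. Let $K$ be the fixed field of an open subgroup. Let $0\ne\chi\in H^1(K,\mathbb F_p)$ define the extension $L/K$. Put $K'=K(\mu_p)$ and $L'=LK'$.

Corestriction is dual to transfer. So (ST4) and the proof of Lemma 2.1 give $\operatorname{res}_{K'/K}\chi=\operatorname{cor}_{L'/K'}\psi'$ for some $\psi'$. Hence
$$[K':K]\,\chi=\operatorname{cor}_{L/K}\big(\operatorname{cor}_{L'/L}\psi'\big).$$
Since $[K':K]$ is prime to $p$, we get $\chi=\operatorname{cor}_{L/K}\psi$ for some $\psi\in H^1(L,\mathbb F_p)$. Thus $\psi(x^p)=\chi(x)\ne0$ for all $x\in G_K(p)\setminus G_L(p)$, and so $x^p\notin\Phi(G_L(p))$. ∎
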